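\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\d}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Lipb}{{\rm Lip}_{\rm b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Wasserstein perturbations of general Markov semigroups]{Wasserstein perturbations of general Markov semigroups: convergence and optimal rates}
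\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuous-time limit of worst-case expectations in which each transition law of a Markov process may be changed at a cost depending on the $p$-Wasserstein distance. Earlier results require the process to be a deterministic map plus a state-independent noise. We allow any stochastically continuous Markov semigroup on a Polish geodesic space whose kernels expand the $r$-Wasserstein distance at most exponentially. If $s=\min\{p,r\}>1$, the $n$-step problems converge at the rate $n^{-(1-1/s)}$ to a convex semigroup, which does not depend on $p$ and describes drift uncertainty. The exponent is optimal for every pair $(p,r)$. For $r=1$, convergence can fail even on a compact space, but it holds under a condition of Yamada--Watanabe type. For $p=1$, on spaces with compact balls, there is a different limit with a nonlocal generator. Examples include equations with multiplicative noise, Cox--Ingersoll--Ross processes, and Brownian motions on manifolds.
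\end{abstract}

\maketitle

\section{Introduction}

The transition laws of a Markov model are rarely known exactly. One can account for this without choosing a parametric family of alternatives: a payoff is evaluated under all laws, each law is charged according to its Wasserstein distance from the reference law, and the worst case is retained, cf.\ Bartl et al.\ \cite{BDT} and Blanchet and Murthy \cite{BM}. For transition laws $P_h(x)$ on a space $X$ and a convex penalisation $\phi$, this leads to the operators
\begin{equation}\label{eq.I}
\big(I(h)u\big)(x):=\sup_{\nu}\bigg(\int_X u\,\d\nu-h\phi\Big(\frac{\Wc_p(P_h(x),\nu)}{h}\Big)\bigg).
\end{equation}
The choice $\phi=\infty\cdot\mathds 1_{(1,\infty)}$ gives Wasserstein balls of radius $h$. These operators do not form a semigroup. One therefore composes them along a partition $\pi$ of $[0,t]$ and asks what happens to the composition $I(\pi)$ as the mesh $|\pi|$ tends to zero.

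Bartl et al.\ \cite{BEK} answered this question for L\'evy processes in $\R^d$. We build on the extension by Fuhrmann et al.\ \cite{FKN} to processes
\begin{equation}\label{eq.additive}
\Xi_t^x=\psi_t(x)+Y_t
\end{equation}
in a separable Banach space. Their main theorem yields a limiting convex semigroup with generator $Bu+\phi^*(\|u'\|)$, where $B$ is the reference generator. It assumes $1<p<\infty$, moments of order $p$, convexity of $v\mapsto\phi(v^{1/p})$, and a compact operator commuting with $\psi_t$, which also restricts the payoffs. The theory has since been developed further for models of the form \eqref{eq.additive} in $\R^d$. Blessing et al.\ \cite{BDKN} identify the limit with drift uncertainty, Nendel et al.\ \cite{NNPS} add a control, and Fuhrmann et al.\ \cite{FKN2} treat general transport penalties and martingale constraints. The form \eqref{eq.additive} is restrictive, since the noise cannot depend on the state, see \cite[Section 4.1]{FKN}.

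The closest quantitative result is due to Kupper et al.\ \cite{KNS}. For L\'evy processes in Banach spaces, they show that products of transition operators and Hopf--Lax operators converge at the rate $1/n$ to the value of a drift control problem. This covers \eqref{eq.I} for $\phi(v)=v^p$, but not Wasserstein balls, and it relies on translation invariance. Rates for Chernoff approximations in $\R^d$ are studied by Blessing et al.\ \cite{BJKL}. For robust control problems with a first-order limit equation, Gim et al.\ \cite{GYK} derive a discretisation estimate from a moment bound of order greater than one, and they point out that jumps can appear at order one.

In this paper, we drop the form \eqref{eq.additive} altogether. Our main result, Theorem \ref{thm.main}, applies to stochastically continuous Markov semigroups on a complete separable geodesic space $(X,d)$ with
\[
\Wc_r\big(P_t(x),P_t(y)\big)\le e^{ct}d(x,y)
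\]
for some $r>1$. The setting of \cite{FKN} is a special case with $r=\infty$. We need no moments and no compactness, $p=\infty$ is allowed, and $\phi$ only has to be convex and superlinear. We prove that $I(\pi)$ converges to a convex semigroup $S$ with generator $Bu+\phi^*(|\nabla u|)$. The semigroup $S$ does not depend on $p\in(1,\infty]$, and it is also the limit of the scheme with parametric drift uncertainty. For Lipschitz payoffs,
\begin{equation}\label{eq.intro.rate}
\|I(\pi)u-S(t)u\|_\infty\le C|\pi|^{1-1/s},\qquad s=\min\{p,r\},
\end{equation}
with an explicit dimension-free constant. We know of no earlier rate even for Wasserstein balls around a real-valued L\'evy process.

Theorem \ref{thm.sharp} shows that the exponent in \eqref{eq.intro.rate} is optimal for all $p,r\in(1,\infty]$ and that neither endpoint can be included. For $r=1$, the sequence $I(1/n)^nu$ may diverge. It converges, however, under a mild extra condition, which is part of Theorem \ref{thm.main} and covers square-root diffusions. For $p=1$, the uncertainty no longer reduces to the drift, and Theorem \ref{thm.p1} describes the limit if balls are compact. We do not know whether this compactness is needed, nor whether divergence for $r=1$ can occur in $\R^d$.

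The constructions in \cite{BEK,FKN} rest on the monotonicity of $I(\pi)$ under refinement, which is not available in our generality. Instead, we compare two schemes directly by doubling the variables, a device familiar from Crandall and Lions \cite{CL}. The link between Hopf--Lax operators and Wasserstein contraction goes back to Kuwada \cite{Kuw}, see also Bakry et al.\ \cite{BGL}. The new ingredient is the test function \eqref{eq.Phi}, which records by how much one scheme lags behind the other in spending its perturbation.

Section \ref{sec.setup} fixes the assumptions, and Section \ref{sec.main} contains the comparison argument and the main theorem. In Section \ref{sec.remarks}, we recover the result of \cite{FKN}, prove optimality, and treat $p=1$. Examples follow in Section \ref{sec.examples}.

\section{Setup and basic properties}\label{sec.setup}

Let $(X,d)$ be a complete separable geodesic space with at least two points, for instance a closed convex subset of a separable Banach space. Closed balls are denoted by $\B(x,m)$. Moving along a geodesic shows that, for $x,y\in X$ and $m\ge0$,
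\begin{equation}\label{eq.geo}
\text{there is }y'\in\B(y,m)\text{ with }d(x,y')=\big(d(x,y)-m\big)^+.
\end{equation}
Let $\Lipb$ be the space of bounded Lipschitz functions, with Lipschitz constant $\|\cdot\|_\Lip$. Let $\Cc$ be the space of bounded functions that are uniformly continuous on bounded sets. As in \cite{FKN}, we write $u_n\to u$ for uniformly bounded functions that converge uniformly on bounded sets. The space $\Cc$ is closed under this convergence. For $u\in\Cc$ and $\la\ge0$, the function
\[
u^\la(x):=\sup_{y\in X}\big(u(y)-\la d(x,y)\big)
\]
is $\la$-Lipschitz, $u^\la\ge u$, and $u^\la\to u$ as $\la\to\infty$.

For $p\in[1,\infty]$ and Borel probability measures $\mu,\nu$, let $\Wc_p(\mu,\nu)\in[0,\infty]$ be the infimum of the $L^p$-norm $\|d(Y,Z)\|_p$ over all couplings $Y\sim\mu$, $Z\sim\nu$. It is attained, by tightness and lower semicontinuity. We also use the gluing lemma: two joint laws with a common marginal can be realised on one probability space, cf.\ \cite[Chapters 1 and 4]{Vil}.

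The reference model is a family of Markov kernels $(P_t)_{t\ge0}$ with $P_0(x)=\delta_x$ that satisfies the Chapman--Kolmogorov equations. Its transition semigroup is $(T(t)u)(x):=\int_Xu\,\d P_t(x)$. For a constant $c\ge0$, we consider the following conditions.
\begin{enumerate}
\item[(L$_r$)] $\Wc_r(P_t(x),P_t(y))\le e^{ct}d(x,y)$ for all $x,y\in X$ and $t\ge0$. Here, $r\in[1,\infty]$.
\item[(YW)] For every $\ep\in(0,1]$, there is $s\in(1,1+\ep]$ such that, for all $x,y\in X$ and $h>0$, some coupling $(Y,Y')$ of $P_h(x)$ and $P_h(y)$ satisfies
\[
\E\, d(Y,Y')\le e^{ch}d(x,y)\quad\text{and}\quad \E\, d(Y,Y')^s\le e^{csh}\big(d(x,y)^s+\ep h\big).
\]
\end{enumerate}
Condition (L$_r$) with $r>1$ implies (YW), which implies (L$_1$). The error term $\ep h$ is modelled on the argument of Yamada and Watanabe \cite{YW}.

\begin{assumption}
The following two conditions are always in force.
\begin{enumerate}
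\item[(A1)] For all $x\in X$, $P_h(x)$ converges weakly to $\delta_x$ as $h\downarrow0$.
\item[(A2)] Condition (L$_1$) holds.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem.basic}\
\begin{enumerate}
\item[a)] Let $u\in\Lipb$. By (A2), $\|T(t)u\|_\Lip\le e^{ct}\|u\|_\Lip$. Hence,
\[
|T(t+h)u-T(t)u|(x)\le\int_X\min\big\{2\|u\|_\infty,e^{ct}\|u\|_\Lip\, d(x,y)\big\}\,P_h(x,\d y).
\]
By (A1) and equicontinuity in $x$, the map $t\mapsto T(t)u$ is continuous for uniform convergence on compact sets.
\item[b)] Fix $o\in X$, and let $\chi_R:=\min\{1,d(o,\cdot)/R\}$. By a) and Dini's theorem, $(T(t)\chi_R)(o)$ tends to $0$ as $R\to\infty$, uniformly for bounded $t$. Since $\|T(t)\chi_R\|_\Lip\le e^{ct}/R$, also $T(t)\chi_R\to0$ uniformly for bounded $t$.
\item[c)] We call $(s,\ep)\in(1,\infty)\times[0,\infty)$ \emph{admissible} if, for all $x,y\in X$ and $h>0$, there is a coupling $(Y,Y')$ of $P_h(x)$ and $P_h(y)$ such that $Z:=d(Y,Y')$ satisfies
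\begin{equation}\label{eq.adm}
\E(Z+b)^s\le e^{csh}\big((d(x,y)+b)^s+\ep h\big)\quad\text{for all }b\ge0.
\end{equation}
Under (L$_r$), Minkowski's inequality shows that $(s,0)$ is admissible for every finite $s\in(1,r]$. The pairs in (YW) are admissible as well. Indeed, $z\mapsto(z+b)^s-z^s$ is concave and nondecreasing for $s\in(1,2]$. With $\bar z:=e^{ch}d(x,y)$, Jensen's inequality gives
\[
\E(Z+b)^s\le\E Z^s+(\bar z+b)^s-\bar z^s\le(\bar z+b)^s+e^{csh}\ep h.
\]
\end{enumerate}
\end{remark}

Finally, let $\phi\colon[0,\infty)\to[0,\infty]$ be convex and lower semicontinuous with $\phi(0)=0$ and $\phi(v)/v\to\infty$ as $v\to\infty$. We put $\phi(\infty):=\infty$. For $L\ge0$, the numbers
\[
\phi^*(L):=\sup_{v\ge0}\big(Lv-\phi(v)\big)\quad\text{and}\quad a(L):=\max\{v\ge0\colon\phi(v)\le Lv\}
\]
are finite and nondecreasing in $L$, and $\phi^*$ is continuous. Superlinearity cannot be dropped. If $\phi(v)\le\ell v$ and $T$ is the identity, then $I(h)u\ge u^\ell$ for all $h>0$, so that no limit can be continuous at $t=0$.

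\section{Wasserstein robust semigroups}\label{sec.main}

Fix $p\in[1,\infty]$. We compare the operators \eqref{eq.I} with a parametric scheme, in which the state is moved deterministically before each transition.

\begin{definition}
For $h>0$ and $u\in\Cc$, let $I(h)u$ be given by \eqref{eq.I}, where $\nu$ ranges over all Borel probability measures on $X$, and let
\[
\big(Q(h)u\big)(x):=\sup_{y\in X}\Big(u(y)-h\phi\big(d(x,y)/h\big)\Big),\qquad E(h)u:=Q(h)T(h)u.
\]
For a partition $\pi$ of $[0,t]$ into consecutive intervals of lengths $h_1,\dots,h_n$, let $|\pi|:=\max_kh_k$, $I(\pi):=I(h_1)\cdots I(h_n)$, and $E(\pi):=E(h_1)\cdots E(h_n)$.
\end{definition}

These operators are convex and monotone, map $0$ to $0$, and commute with the addition of constants. In particular, they are contractions for $\|\cdot\|_\infty$. The compositions are well-defined by the next two lemmas. We write $(M_mu)(x):=\sup_{y\in\B(x,m)}u(y)$.

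\begin{lemma}\label{lem.basic}
Let $h>0$ and $u\in\Lipb$ with $\|u\|_\Lip\le L$.
\begin{enumerate}
\item[a)] We have $Q(h)u=\sup_{v\ge0}(M_{hv}u-h\phi(v))$ and
\begin{equation}\label{eq.rep}
\big(I(h)u\big)(x)=\sup_{(Y,\xi)}\Big(\E(M_\xi u)(Y)-h\phi\big(\|\xi\|_p/h\big)\Big),
\end{equation}
where $Y\sim P_h(x)$ and $\xi$ is a $[0,\infty)$-valued random variable. The suprema may be restricted to $v\le a(L)$ and $\|\xi\|_p\le ha(L)$, respectively.
\item[b)] We have $\|Q(h)u\|_\Lip\le L$, $\|I(h)u\|_\Lip\le e^{ch}L$, and
\[
0\le Q(h)u-u\le h\phi^*(L),\qquad 0\le I(h)u-T(h)u\le h\phi^*(L).
\]
Consequently, for every partition $\pi$ of $[0,t]$ and $G\in\{I(\pi),E(\pi)\}$,
\begin{equation}\label{eq.apriori}
\|Gu\|_\Lip\le e^{ct}L\quad\text{and}\quad0\le Gu-T(t)u\le t\phi^*(e^{ct}L).
\end{equation}
\item[c)] Let $G=I(h)$ or $G=T(h)Q(h)$, and let $k\in\N_0$. If $u_1,u_2,w\in\Lipb$ satisfy $u_1-u_2\le w$ and $e^{ckh}\|u_i\|_\Lip\le\Lambda$ for $i=1,2$, then
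\[
G^ku_1-G^ku_2\le T(kh)w+a(\Lambda)khe^{ckh}\|w\|_\Lip.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\B(x,m)$. By \eqref{eq.geo}, there is $z'\in\B(x',m')$ with $d(z,z')=(d(z,x')-m')^+$. Hence,
\begin{equation}\label{eq.M}
(M_mu)(x)-(M_{m'}u)(x')\le L\big(d(x,x')+m-m'\big)^+.
\end{equation}

a) The formula for $Q(h)$ holds since $\phi$ is nondecreasing. For ``$\le$'' in \eqref{eq.rep}, take an optimal coupling $(Y,Z)$ of $P_h(x)$ and $\nu$, and put $\xi:=d(Y,Z)$. Conversely, let $(Y,\xi)$ and $\eta>0$ be given, and let $(x_j)$ be dense in $X$. On $\{\xi>0\}$, let $Z$ be the first $x_j$ with $d(Y,x_j)<\xi$ and $u(x_j)>(M_\xi u)(Y)-\eta$. It exists by \eqref{eq.M}. On $\{\xi=0\}$, let $Z:=Y$. The law of $Z$ is within $\Wc_p$-distance $\|\xi\|_p$ of $P_h(x)$, which proves ``$\ge$''. Since $M_mu\le u+Lm$, a speed $v>a(L)$ does worse than $v=0$.

b) The bounds for $Q(h)$ and for $I(h)u-T(h)u$ follow from a) and \eqref{eq.M}. Given $(Y,\xi)$ as in \eqref{eq.rep}, glue a variable $Y'\sim P_h(x')$ with $\E\, d(Y,Y')\le e^{ch}d(x,x')$. The pair $(Y',\xi)$ has the same cost, so \eqref{eq.M} gives the Lipschitz bound for $I(h)u$. Induction yields \eqref{eq.apriori}.

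c) We have $M_mu_1-M_mu_2\le w+m\|w\|_\Lip$. By a), it follows that $Gu_1-Gu_2\le T(h)w+a(\Lambda)h\|w\|_\Lip$ if $u_1,u_2$ are $\Lambda$-Lipschitz. Now iterate.
\end{proof}

\begin{lemma}\label{lem.stab}
Let $t_0>0$. The operators $G\in\{T(t),I(\pi),E(\pi)\}$, where $t\le t_0$ and $\pi$ is a partition of $[0,t]$, map $\Cc$ into $\Cc$. If $u_n\to u$ in $\Cc$, then $Gu_n\to Gu$ uniformly in $G$.
\end{lemma}

\begin{proof}
Suppose that $G$ is defined on $\Cc$. Let $u_1,u_2\in\Cc$ be bounded by $C$, let $R>1$, and let $\eta:=\sup_{\B(o,R)}|u_1-u_2|$. Then
\[
u_1\le u_2+\eta+2C\chi_R\le\big(1-\tfrac1R\big)u_2+\tfrac1R(2CR\chi_R)+\tfrac CR+\eta.
\]
The function $2CR\chi_R$ is $2C$-Lipschitz. Convexity, \eqref{eq.apriori}, and symmetry give
\[
|Gu_1-Gu_2|\le\eta+\frac{2C+t\phi^*(2Ce^{ct})}{R}+2C\,T(t)\chi_R.
\]
By Remark \ref{rem.basic} b), this proves the asserted continuity. Applied to $T(h)$, $I(h)$, $E(h)$ and $u^\la\to u$, it shows that these operators preserve $\Cc$. Hence, the compositions are defined on $\Cc$, and the estimate applies to them.
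\end{proof}

We come to the comparison argument. Fix an admissible pair $(s,\ep)$ with $s\le p$, and fix $\Lambda\ge0$ and $\delta>0$. Put
\[
a:=a(\Lambda),\qquad\beta:=3a\delta,\qquad\gamma:=s\beta^{s-1}a.
\]
For $\la>0$, $\tau\in[0,2\delta]$, and $z\ge0$, define
\begin{equation}\label{eq.Phi}
\Phi_{\la,\tau}(z):=\inf_{v\in[0,a]}\big(\la(z+\beta-\tau v)^s+\tau\phi(v)\big).
\end{equation}
Here, $\beta-\tau v\in[a\delta,\beta]$, and $\Phi_{\la,\tau}$ is nondecreasing. For $U,W\in\Lipb$, let
\[
\Delta_{\la,\tau}(U,W):=\sup_{x,y\in X}\Big(U(x)-W(y)-\Phi_{\la,\tau}\big(d(x,y)\big)\Big).
\]
One may think of $y$ as pursuing $x$, with $\tau$ units of unused running time.

\begin{lemma}\label{lem.moves}
Let $U,W\in\Lipb$ be $\Lambda$-Lipschitz, $h\in(0,\delta]$, $\la':=e^{csh}\la$, and $\Delta:=\Delta_{\la,\tau}(U,W)$. Each of the following inequalities holds if its second index lies in $[0,2\delta]$:
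\begin{enumerate}
\item[(i)] $\Delta_{\la,\tau-h}(Q(h)U,W)\le\Delta$,
\item[(ii)] $\Delta_{\la,\tau+h}(U,Q(h)W)\le\Delta+\la\gamma h$,
\item[(iii)] $\Delta_{\la',\tau}(T(h)U,T(h)W)\le\Delta+\la'\ep h$,
\item[(iv)] $\Delta_{\la',\tau-h}(I(h)U,T(h)W)\le\Delta+\la'2^{s-1}\ep h$,
\item[(v)] $\Delta_{\la',\tau+h}(T(h)U,I(h)W)\le\Delta+\la'(\gamma+\ep)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y\in X$ and $z:=d(x,y)$. We first observe that
\begin{equation}\label{eq.spend}
\Phi_{\la,\tau}(z+hv)-h\phi(v)\le\Phi_{\la,\tau-h}(z)\quad\text{for }v\in[0,a]\text{ and }h\le\tau.
\end{equation}
Indeed, for $v'\in[0,a]$, the speed $v'':=((\tau-h)v'+hv)/\tau$ satisfies $hv-\tau v''=-(\tau-h)v'$ and $\tau\phi(v'')\le(\tau-h)\phi(v')+h\phi(v)$.

(i) We have $(M_{hv}U)(x)-W(y)\le\Delta+\Phi_{\la,\tau}(z+hv)$. Subtract $h\phi(v)$, and use \eqref{eq.spend} and Lemma \ref{lem.basic} a).

(ii) Let $v\in[0,a]$. By \eqref{eq.geo},
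\[
U(x)-(M_{hv}W)(y)\le\Delta+\la\big((z-hv)^++\beta-\tau v\big)^s+\tau\phi(v).
\]
If $z<hv$, the numbers $\beta-\tau v$ and $z+\beta-(\tau+h)v$ lie in $[0,\beta]$ and differ by at most $ah$. Hence, for every $z$,
\begin{equation}\label{eq.chase}
U(x)-(M_{hv}W)(y)+h\phi(v)\le\Delta+\la\gamma h+\la\big(z+\beta-(\tau+h)v\big)^s+(\tau+h)\phi(v).
\end{equation}
Taking the infimum over $v$ gives (ii).

For the remaining parts, let $(Y,Y')$ and $Z$ be as in \eqref{eq.adm}.

(iii) For $v\in[0,a]$, take expectations in
\[
U(Y)-W(Y')\le\Delta+\la(Z+\beta-\tau v)^s+\tau\phi(v).
\]
Then use \eqref{eq.adm} and minimise over $v$.

(iv) Let $(Y,\xi)$ be as in \eqref{eq.rep} with $\|\xi\|_p=hv$ and $v\le a$, glued to $(Y,Y')$. Let $v'\in[0,a]$ and $b:=\beta-\tau v'$. Then
\[
(M_\xi U)(Y)-W(Y')\le\Delta+\la(Z+\xi+b)^s+\tau\phi(v').
\]
Since $s\le p$, Minkowski's inequality and \eqref{eq.adm} give
\[
\E(Z+\xi+b)^s\le e^{csh}\Big(\big((z+b)^s+\ep h\big)^{1/s}+hv\Big)^s\le e^{csh}\big((z+b+hv)^s+2^{s-1}\ep h\big).
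\]
In the last step, we used that $b\ge a\delta\ge hv$ and that $\theta\mapsto(\theta^{1/s}+hv)^s$ has derivative at most $2^{s-1}$ for $\theta>(hv)^s$. Minimising over $v'$, we obtain
\[
\E(M_\xi U)(Y)-\big(T(h)W\big)(y)\le\Delta+\la'2^{s-1}\ep h+\Phi_{\la',\tau}(z+hv).
\]
Now subtract $h\phi(v)$, and apply \eqref{eq.spend} with $\la'$.

(v) Choosing $\xi=hv$ in \eqref{eq.rep} gives $(I(h)W)(y)\ge\E(M_{hv}W)(Y')-h\phi(v)$. Evaluate \eqref{eq.chase} at $(Y,Y')$, take expectations, use \eqref{eq.adm}, and minimise over $v$.
\end{proof}

\begin{proposition}\label{prop.comp}
Let $(s,\ep)$ be admissible with $s\le p$. Let $u\in\Lipb$, $0<\delta\le t$, and $\Lambda:=e^{ct}\|u\|_\Lip$. If $\pi,\pi'$ are partitions of $[0,t]$ with mesh at most $\delta$, then both $\|I(\pi)u-E(\pi)u\|_\infty$ and $\|E(\pi)u-E(\pi')u\|_\infty$ are bounded by
\[
4\Lambda a(\Lambda)\,t^{1/s}\delta^{1-1/s}+2\Lambda(\ep t)^{1/s}.
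\]
\end{proposition}

\begin{proof}
Let $L:=\|u\|_\Lip$ and $\la_0>0$. We start from $U=W=u$, $\tau=\delta$, and $\la=\la_0$. Since $\Phi_{\la_0,\delta}(z)\ge\la_0z^s$,
\[
\Delta_{\la_0,\delta}(u,u)\le\sup_{z\ge0}(Lz-\la_0z^s).
\]
We now apply Lemma \ref{lem.moves} backwards in time in three ways. All functions that occur are $\Lambda$-Lipschitz.

First, for each interval of $\pi$, apply (iv) and then (ii). After each interval, $\tau$ is back at $\delta$, and we end with $(U,W)=(I(\pi)u,E(\pi)u)$.

Second, for each interval of $\pi$, apply (v) and then (i). We end with $(U,W)=(E(\pi)u,I(\pi)u)$ and $\tau=\delta$.

Third, run backwards through the points $\theta$ of $\pi\cup\pi'$, and apply (iii) between consecutive points. At the left endpoint of an interval of $\pi$, apply (i) with the length of that interval. At the left endpoint of an interval of $\pi'$, apply (ii) in the same way. At every stage, $\tau=\delta+\theta_1-\theta_2$, where $\theta_1$ and $\theta_2$ are the points at which $Q$ was last applied to $U$ and $W$, initially both equal to $t$. They lie in $[\theta,\theta+\delta]$, so $\tau\in[0,2\delta]$. As $T$ is a semigroup, we end with $(U,W)=(E(\pi)u,E(\pi')u)$ and $\tau=\delta$.

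In each case, $\la$ increases to $\la_1:=e^{cst}\la_0$, and the errors add up to at most $\la_1(\gamma+2^{s-1}\ep)t$. Since $\Phi_{\la_1,\delta}(0)\le\la_1\beta^s$, the final pair satisfies
\[
U-W\le\sup_{z\ge0}(Lz-\la_0z^s)+\la_0(e^{ct}R)^s,\qquad R:=\big(\beta^s+\gamma t+2^{s-1}\ep t\big)^{1/s}.
\]
The infimum of the right-hand side over $\la_0>0$ is $Le^{ct}R=\Lambda R$. Finally,
\[
\beta^s+\gamma t\le(3a)^s\delta^{s-1}t\big(1+\tfrac s3\big)\le(4a)^s\delta^{s-1}t
\]
by Bernoulli's inequality. Exchanging $\pi$ and $\pi'$ completes the proof.
\end{proof}

To describe the generator, we use the ascending slope
\[
|\nabla u|(x):=\limsup_{y\to x}\frac{(u(y)-u(x))^+}{d(x,y)},
\]
and we put $\Cc^1:=\{u\in\Lipb\colon|\nabla u|\in\Cc\}$. If $u$ is Fr\'echet differentiable on a Banach space, then $|\nabla u|=\|u'\|$.

\begin{lemma}\label{lem.slope}
For $u\in\Cc^1$, we have $(Q(h)u-u)/h\to\phi^*(|\nabla u|)$ as $h\downarrow0$.
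\end{lemma}

\begin{proof}
Let $g:=|\nabla u|$. We claim that
\begin{equation}\label{eq.slope}
m\inf_{\B(x,m)}g\le(M_mu)(x)-u(x)\le m\sup_{\B(x,m)}g.
\end{equation}
The upper bound follows by integrating along unit speed geodesics, on which $u$ has derivative at most $g$ almost everywhere. Let $0<\kappa<\inf_{\B(x,m)}g$. Ekeland's variational principle \cite{Eke} on the complete space $\B(x,m)$ provides a point $y$ with $u(y)\ge u(x)+\kappa d(x,y)$ and $u\le u(y)+\kappa d(y,\cdot)$ on $\B(x,m)$. If $d(x,y)<m$, then $g(y)\le\kappa$, a contradiction. This proves \eqref{eq.slope}. With $a:=a(\|u\|_\Lip)$, we have $\phi^*(g)=\sup_{v\le a}(vg-\phi(v))$. By Lemma \ref{lem.basic} a), the difference in question is therefore at most $a\sup_{\B(x,ah)}|g-g(x)|$ at $x$.
\end{proof}

By Lemma \ref{lem.stab}, the continuity in Remark \ref{rem.basic} a) extends to $u\in\Cc$. Let $D(B)$ be the set of $u\in\Cc$ for which $(T(h)u-u)/h$ converges boundedly and pointwise to some $Bu\in\Cc$ as $h\downarrow 0$. By dominated convergence, $T(t)u-u=\int_0^tT(\theta)Bu\,\d\theta$ for $u\in D(B)$. We can now state the main result.

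\begin{theorem}\label{thm.main}
Let $p\in(1,\infty]$. Assume {\rm(L$_r$)} for some $r\in(1,\infty]$ or, more generally, {\rm(YW)}.
\begin{enumerate}
\item[a)] For $t>0$ and $u\in\Cc$, there is $S(t)u\in\Cc$ such that
\[
I(\pi)u\to S(t)u\quad\text{and}\quad E(\pi)u\to S(t)u\quad\text{as }|\pi|\to0,
\]
where $\pi$ ranges over all partitions of $[0,t]$. In particular, $S(t)$ does not depend on $p$. The convergence is uniform on $X$ if $u$ is uniformly continuous.
\item[b)] Assume {\rm(L$_r$)}, and let $s:=\min\{p,r\}\in(1,\infty]$. For $u\in\Lipb$ and $\Lambda:=e^{ct}\|u\|_\Lip$,
\[
\|I(\pi)u-S(t)u\|_\infty\le8\Lambda a(\Lambda)\,t^{1/s}|\pi|^{1-1/s}.
\]
\item[c)] With $S(0)u:=u$, the family $S$ is a semigroup of convex monotone operators on $\Cc$ that preserve constants and satisfy \eqref{eq.apriori}. If $u_n\to u$, then $S(t)u_n\to S(t)u$ uniformly for bounded $t$. Moreover, $S(h)u-T(h)u\to0$ as $h\downarrow0$ for all $u\in\Cc$.
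\item[d)] Let $u\in D(B)\cap\Cc^1$ and $Au:=Bu+\phi^*(|\nabla u|)$. Then
\begin{equation}\label{eq.gen}
\frac{S(h)u-u}{h}-\frac1h\int_0^hT(\theta)Au\,\d\theta\to0\quad\text{as }h\downarrow0.
\end{equation}
Hence, $(S(h)u-u)/h$ converges to $Au$ boundedly and uniformly on compact sets. The convergence is uniform on bounded sets if $T(h)Au\to Au$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $u\in\Lipb$ and $0<\ep\le\min\{1,p-1\}$. By (YW), there is an admissible pair $(s,\ep)$ with $s\le\min\{2,p\}$. As $\delta\downarrow0$, the bound in Proposition \ref{prop.comp} tends to $2\Lambda(\ep t)^{1/s}\le2\Lambda\max\{\ep t,\sqrt{\ep t}\}$. Since $\ep$ is arbitrary, $E(\pi)u$ is uniformly Cauchy as $|\pi|\to0$, and $I(\pi)u$ has the same limit. For $u\in\Cc$, approximate by $u^\la$ and use Lemma \ref{lem.stab}. If $u$ is uniformly continuous, then $u^\la$ converges uniformly, and so do both schemes.

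b) For $s<\infty$, apply Proposition \ref{prop.comp} with $\ep=0$ and $\delta=|\pi|$, and let $|\pi'|\to0$. For $s=\infty$, pass to the limit in the estimates for finite $s$.

c) Convexity, monotonicity, preservation of constants, \eqref{eq.apriori}, and Lemma \ref{lem.stab} carry over to the limit. Let $u\in\Lipb$, and let $\pi,\pi'$ be partitions of $[0,t]$ and $[0,t']$. Then
\[
\|E(\pi)E(\pi')u-S(t)S(t')u\|_\infty\le\|E(\pi')u-S(t')u\|_\infty+\|(E(\pi)-S(t))S(t')u\|_\infty.
\]
Letting both meshes tend to zero gives $S(t+t')u=S(t)S(t')u$. Moreover, $S(h)u-T(h)u\to0$ by \eqref{eq.apriori}. Both statements extend to $\Cc$ by approximation.

d) Let $L:=\|u\|_\Lip$, $a:=a(e^cL)$, $f:=Bu$, and $H:=\phi^*(|\nabla u|)$. Let $h\le1$, $\delta:=h/n$, and $J:=T(\delta)Q(\delta)$. As in \cite[Section 2]{KNS}, the identity $Q(\delta)J^n=E(\delta)^nQ(\delta)$ and Lemma \ref{lem.basic} b) give $\|J^nu-E(\delta)^nu\|_\infty\le2\delta\phi^*(e^cL)$. Hence, $J^nu\to S(h)u$ as $n\to\infty$.

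For $j\in\N$, use the sup-convolutions of Section \ref{sec.setup} to define the Lipschitz functions
\[
f_j:=f^j\quad\text{and}\quad H_j:=H^j+\tfrac1j+\phi^*(L)\chi_j.
\]
Then $f\le f_j$, $f_j\to f$, and $H_j\to H$. Moreover, $Q(\delta)u-u\le\delta H_j$ for small $\delta$. This follows from Lemma \ref{lem.slope} on $\B(o,j)$ and from Lemma \ref{lem.basic} b) elsewhere. Thus,
\[
Ju-u=T(\delta)\big(Q(\delta)u-u\big)+\int_0^\delta T(\theta)f\,\d\theta\le\delta T(\delta)H_j+\int_0^\delta T(\theta)f_j\,\d\theta=:w.
\]
Here, $\|w\|_\Lip\le\delta e^{c\delta}\ell_j$ with $\ell_j:=\|f_j\|_\Lip+\|H_j\|_\Lip$. By Lemma \ref{lem.basic} c),
\[
J^{k+1}u-J^ku\le T(k\delta)w+ae^c\ell_jh\delta\quad\text{for }0\le k<n.
\]
Summing over $k$ and letting $n\to\infty$, we obtain
\[
S(h)u-u\le\int_0^hT(\theta)(f_j+H_j)\,\d\theta+ae^c\ell_jh^2.
\]
The left-hand side of \eqref{eq.gen} is therefore at most
\[
\sup_{\theta\le1}T(\theta)(f_j+H_j-Au)+ae^c\ell_jh.
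\]
Let $h\downarrow0$ and then $j\to\infty$, using Lemma \ref{lem.stab}. For the lower bound, repeat the argument with $f_j:=-(-f)^j$ and $H_j:=-(-H)^j-\frac1j-\phi^*(L)\chi_j$, and apply Lemma \ref{lem.basic} c) to $u-Ju\le-w$.
\end{proof}

\section{Extensions and remarks}\label{sec.remarks}

\subsection{Relation to earlier results and to drift uncertainty}
In \cite{FKN}, the penalisation in \eqref{eq.I} is $\phi(e^{-ch}\,\cdot\,)$ instead of $\phi$. Call the resulting operators $\tilde I(h)$. Substituting $e^{ch}\xi$ for $\xi$ in \eqref{eq.rep} and using \eqref{eq.M}, we find that
\[
0\le\tilde I(h)u-I(h)u\le(e^{ch}-1)Lh\,a(e^{ch}L)\quad\text{if }\|u\|_\Lip\le L.
\]
Telescoping gives, for all $p\in[1,\infty]$, $u\in\Lipb$, and $\Lambda=e^{ct}\|u\|_\Lip$,
\begin{equation}\label{eq.tilde}
\|\tilde I(\pi)u-I(\pi)u\|_\infty\le c\Lambda a(\Lambda)t|\pi|.
\end{equation}
Lemma \ref{lem.stab} holds for $\tilde I(\pi)$ with the same proof, so both normalisations have the same limit.

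The processes \eqref{eq.additive} of \cite{FKN} satisfy (A1) and (L$_\infty$). The function space used there is a subspace of $\Cc$, on which $T(h)u\to u$. Hence, the semigroup of \cite{FKN} is a restriction of $S$, and Theorem \ref{thm.main} c) and d) give its strong continuity and its generator in the topology of that paper.

In a Banach space,
\[
\big(E(h)u\big)(x)=\sup_{\theta\in X}\Big(\big(T(h)u\big)(x+h\theta)-h\phi(\|\theta\|)\Big),
\]
so $E(\pi)$ optimises over a single drift vector per period. In this sense, nonparametric uncertainty reduces to drift uncertainty for every reference process in Theorem \ref{thm.main}. For a L\'evy process $(Y_t)$ and uniformly continuous $u$, the main theorem of \cite{KNS} states that $E(t/n)^nu$ converges uniformly to
\[
x\mapsto\sup_{\theta\text{ adapted}}\E\bigg[u\Big(x+Y_t+\int_0^t\theta_\tau\,\d\tau\Big)-\int_0^t\phi(\|\theta_\tau\|)\,\d\tau\bigg].
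\]
This value function is thus the Wasserstein robust semigroup in every separable Banach space.

\begin{remark}
Suppose that $T(h)$ and $I(h)$ are infima over a family of reference models with a common constant in (L$_r$), as in the controlled problems of \cite{NNPS}. A difference of infima is at most the supremum of the differences, so Lemma \ref{lem.moves} remains true. The bound for $\|I(\pi)u-E(\pi)u\|_\infty$ in Proposition \ref{prop.comp} does not use the semigroup property of $T$, and it therefore holds in this case as well.
\end{remark}

\subsection{Optimality of the rate and of the range}
In this subsection, $\phi=\infty\cdot\mathds 1_{(1,\infty)}$, and $\pi_n$ is the uniform partition of $[0,1]$ with mesh $h=1/n$. Parts a) and b) of the next theorem show that the exponent in Theorem \ref{thm.main} b) cannot be improved for $p\le r$ and for $r<p$, respectively. For special penalisations, the convergence can be faster, cf.\ \cite{KNS}.

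\begin{theorem}\label{thm.sharp}\
\begin{enumerate}
\item[a)] There are a compound Poisson process on $\R$ and $u\in\Lipb$ such that, for all $p\in[1,\infty]$ and $n\in\N$,
\[
\big(I(\pi_n)u-S(1)u\big)(0)\ge\tfrac1{2e}\,n^{-(1-1/p)}.
\]
\item[b)] Let $r\in(1,\infty)$. There are a Markov process on a compact convex subset of $\ell^r$, satisfying {\rm(A1)} and {\rm(L$_r$)} with $c=0$, and $u\in\Lipb$ such that, for all $p\in[1,\infty]$ and $n=2,4,8,\dots$,
\[
\big(I(\pi_n)u-S(1)u\big)(0)\ge\tfrac1{64e}\,n^{-(1-1/r)}.
\]
\item[c)] There are a Markov process on a compact convex subset of $\ell^1$, satisfying {\rm(A1)} and {\rm(L$_1$)} with $c=0$, and $u\in\Lipb$ such that $(I(\pi_n)u)(0)$ diverges for every $p\in(1,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lower bounds come from strategies. Let $Y_0=x$, and let $(Z_k,Y_k)_{k\ge1}$ be adapted to a filtration $(\Fc_k)$. Suppose that, given $\Fc_{k-1}$, the variable $Z_k$ has law $P_h(Y_{k-1})$ and $d(Z_k,Y_k)$ has $L^p$-norm at most $h$. Then $\E[w(Y_k)\,|\,\Fc_{k-1}]\le(I(h)w)(Y_{k-1})$ for all $w\in\Lipb$, and so
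\begin{equation}\label{eq.strategy}
\big(I(\pi_n)u\big)(x)\ge\E\, u(Y_n).
\end{equation}

a) Let $\Xi$ start at $0$ and jump by $\pm5$ with equal probability at the jump times of a Poisson process $N$ of rate one. Put $\sigma(5k):=\sin(k\pi/2)$ for $k\in\mathbb Z$. On $5\mathbb Z$, we have $T(\theta)\sigma=e^{-\theta}\sigma$. Moreover, $|\sigma(\Xi_\theta)|$ is the indicator of the event that $N_\theta$ is odd, which has probability $e^{-\theta}\sinh\theta$. Let
\[
u(m+z):=\sigma(m)z\quad\text{for }m\in5\mathbb Z\text{ and }|z|\le2,
\]
and let $u$ be affine on the gaps. By induction on $j\le n$,
\[
\big(E(h)^ju\big)(m+z)=e^{-jh}\sigma(m)z+c_j(m)\quad\text{for }|z|\le2-jh,
\]
where $c_0=0$ and $c_j=T(h)c_{j-1}+he^{-jh}|\sigma|$. Thus, $c_n(0)=e^{-1}\sum_{k=0}^{n-1}h\sinh(kh)$ and
\[
\big(S(1)u\big)(0)=e^{-1}\int_0^1\sinh\theta\,\d\theta.
\]
Now let $\alpha:=1-1/p$. Put $\xi_k:=h^\alpha\sigma(\Xi_{kh})$ if $N_{(k-1)h}=0$, and $\xi_k:=h\sigma(\Xi_{kh})$ otherwise. In the first case, $\xi_k\ne0$ has conditional probability at most $h$. Hence, the conditional $L^p$-norm of $\xi_k$ is always at most $h$. A nonzero displacement of the first kind occurs at most once, so $\sum_k|\xi_k|\le2$. With $Y_k:=\Xi_{kh}+\xi_1+\dots+\xi_k$ and $Z_k:=Y_k-\xi_k$, \eqref{eq.strategy} gives
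\begin{align*}
\big(I(\pi_n)u\big)(0)&\ge\sum_{k=1}^ne^{-(1-kh)}\E\big[\sigma(\Xi_{kh})\xi_k\big]\\
&=e^{-1}\bigg(\sum_{k=1}^nh\sinh(kh)+(h^\alpha-h)\,n\sinh h\bigg).
\end{align*}
Since $\sinh'\ge1$, the last sum exceeds $\int_0^1\sinh\theta\,\d\theta$ by at least $h/2$. Since $n\sinh h\ge1$ and $h^\alpha\ge h$, part a) follows.

Parts b) and c) use a common model. Let $r\in[1,\infty)$ and $\Nc\subset\{2,3,\dots\}$ with $\sum_{n\in\Nc}1/n<\infty$. We endow
\[
X_\Nc:=\Big(\prod_{n\in\Nc}[0,1/n]\Big)\times[0,1]
\]
with the $\ell^r$-distance and denote its points by $(x,y)$. The coordinates $x_n$ evolve as $x_n(\theta)=e^{-4n\theta}x_n$. The coordinate $y$ decreases at unit speed until it reaches $0$. At each jump time of $N$, it is reset to
\[
F(x):=\sup_{n\in\Nc}n^{1/r}\big(x_n-\tfrac1{4n}\big)^+\in[0,1],
\]
evaluated at the current value of $x$. This Markov process satisfies (A1). We take $u(x,y):=y$.

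\emph{Step 1: contraction.} Drive two copies with the same $N$. Since $|F(x)-F(x')|^r\le\sum_nn|x_n-x_n'|^r$,
\[
\E|y(t)-y'(t)|^r\le|y-y'|^r+\sum_{n\in\Nc}|x_n-x_n'|^r\int_0^tne^{-4nr\theta}\,\d\theta.
\]
The integral is at most $1-e^{-4nrt}$, so (L$_r$) holds with $c=0$.

\emph{Step 2: an upper bound.} For $h>0$, let $\eta_h:=\sup_{n\in\Nc}n^{1/r}\min\{h,1/n\}$. Let $K$ be the set of points with $y\le\eta_h$ and $x_n\le1/(4n)$ for all $n$. Start the process within distance $h$ of $K$. Then $F\le\eta_h$ at all times, so $y(h)\le\eta_h$. Also, $x_n(h)\le e^{-4nh}(1+4nh)/(4n)\le1/(4n)$. The process is thus in $K$ at time $h$, and $\sup_KE(h)w\le\sup_Kw$ for all $w$. Consequently,
\begin{equation}\label{eq.upper}
0\le\big(E(\pi_m)u\big)(0)\le\eta_{1/m}\quad\text{for all }m\in\N.
\end{equation}

\emph{Step 3: a lower bound.} Let $n\in\Nc$ and $h=1/n$. At each time $kh$ with $k\ge1$, move $x_n$ to $1/n$ if $N$ has not yet jumped, and otherwise move $y$ to $\min\{y+h,1\}$. Each move has length at most $h$. With probability $e^{-1}(n-1)/(8n)\ge1/(16e)$, the process $N$ jumps exactly once in $[0,1]$, and it does so in $\bigcup_{k=1}^{n-1}(kh,kh+h/8]$. At this jump, $x_n\ge e^{-1/2}/n\ge1/(2n)$, so $y$ is reset to at least $n^{1/r-1}/4$. The later moves compensate for the decrease of $y$. By \eqref{eq.strategy},
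\begin{equation}\label{eq.lower}
\big(I(\pi_n)u\big)(0)\ge\tfrac1{64e}\,n^{-(1-1/r)}\quad\text{for all }n\in\Nc\text{ and }p\in[1,\infty].
\end{equation}

b) Take $\Nc=\{2,4,8,\dots\}$. Since $\eta_h\le h^{1-1/r}$, \eqref{eq.upper} gives $(S(1)u)(0)=0$, and \eqref{eq.lower} is the claim.

c) Let $r=1$ and $n_1:=2$. Suppose that $\Nc_j=\{n_1<\dots<n_j\}$ has been chosen. In the model on $X_{\Nc_j}$, the distance between two copies does not increase between jumps, and a jump multiplies it by at most $1+n_j$. Hence, this model satisfies (L$_2$) with some constant $c$. Let $I_j$ denote its operators \eqref{eq.I} for $p=1+1/j$. Since $\eta_h\le n_jh$, Theorem \ref{thm.main} and \eqref{eq.upper} provide $m_j\ge j$ with $(I_j(\pi_{m_j})u)(0)\le1/j$. Put $n_{j+1}:=\max\{2n_j,jm_j\}$ and, finally, $\Nc:=\{n_1,n_2,\dots\}$.

Let $\rho\colon X_\Nc\to X_{\Nc_j}$ be the projection. The coordinates $n\ge n_{j+1}$ do not contribute to $F$ after time $1/n_{j+1}$. So, unless $N$ jumps before that time, the projected process coincides with the process on $X_{\Nc_j}$. Let $w\colon X_{\Nc_j}\to[0,1]$ be Lipschitz. Since $M_m(w\circ\rho)\le(M_mw)\circ\rho$, \eqref{eq.rep} and gluing give
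\[
I(h)(w\circ\rho)\le\big(I_j(h)w\big)\circ\rho+1/n_{j+1}\quad\text{for all }p\ge1+1/j.
\]
Iterating, we obtain $(I(\pi_{m_j})u)(0)\le1/j+m_j/n_{j+1}\le2/j$. For every $p>1$, the sequence $(I(\pi_n)u)(0)$ thus has lower limit $0$. By \eqref{eq.lower}, its upper limit is at least $1/(64e)$.
\end{proof}

\subsection{The order \texorpdfstring{$p=1$}{p=1}}
By Theorem \ref{thm.sharp} a), $I(\pi)$ need not converge to $S(t)$ if $p=1$. A mass of order $h$ can then be moved over a distance of order one, and the slope has to be replaced by the global slope
\[
\Gamma u(x):=\sup_{y\ne x}\frac{(u(y)-u(x))^+}{d(x,y)}.
\]

\begin{theorem}\label{thm.p1}
Let $p=1$, and suppose that closed balls in $X$ are compact. Assume only {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item[a)] There is a convex monotone semigroup $S_1$ on $\Lipb$ such that $I(\pi)u\to S_1(t)u$ as $|\pi|\to0$, for all $t>0$ and $u\in\Lipb$.
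\item[b)] Let $u\in D(B)\cap\Cc^1$ and $x\in X$. Suppose that there is a measure $\nu_x$ such that $(T(h)w)(y)/h$ tends to $\int w\,\d\nu_x\in\R$ as $(h,y)\to(0,x)$, for all $w\in\Lipb$ vanishing near $x$. Then
\[
\lim_{h\downarrow0}\frac{(S_1(h)u-u)(x)}{h}=Bu(x)+\inf_{\la>\Gamma u(x)}\bigg(\phi^*(\la)+\int_X(u^\la-u)\,\d\nu_x\bigg).
\]
\end{enumerate}
\end{theorem}

For Brownian motion on $\R^d$, we have $\nu_x=0$, and the generator is $\frac12\Delta u+\phi^*(\Gamma u)$. If $\nu_x\ne0$, the perturbation interacts with the jumps of the reference process.

\begin{proof}
Let $L:=\|u\|_\Lip$. We use the known duality formula, cf.\ \cite{BDT,BM},
\begin{equation}\label{eq.dual}
I(h)u=\inf_{\la>0}\big(T(h)u^\la+h\phi^*(\la)\big),
\end{equation}
and include its short proof. The inequality ``$\le$'' follows from $u\le u^\la$ and Lemma \ref{lem.basic} b). For the converse, fix $x$, and let $V(m)$ be the supremum of $\E(M_\xi u)(Y)$ over the pairs in \eqref{eq.rep} with $\E\xi\le m$. Mixing pairs shows that $V$ is concave. It is nondecreasing with $V(m)\le V(0)+Lm$. Since $u^\la=\sup_{m\ge0}(M_mu-\la m)$, we have $\sup_{m\ge0}(V(m)-\la m)=(T(h)u^\la)(x)$. For $m<0$, extend $V$ by $V(0)+Lm$ and $\phi$ by $0$. Fenchel's duality theorem, applied to $(I(h)u)(x)=\sup_{m\in\R}(V(m)-h\phi(m/h))$, gives ``$\ge$''.

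a) By \eqref{eq.tilde}, we may work with $\tilde I$, for which \eqref{eq.dual} holds with $\phi^*(e^{ch}\la)$ in place of $\phi^*(\la)$. Since $T(h')u^\la$ is $e^{ch'}\la$-Lipschitz,
\[
\tilde I(h)\tilde I(h')u\le T(h+h')u^\la+(h+h')\phi^*\big(e^{c(h+h')}\la\big)\quad\text{for all }\la>0.
\]
Hence, $\tilde I(\pi)u$ decreases under refinement, as in \cite{FKN}. Put $S_1(t)u:=\inf_\pi\tilde I(\pi)u$.

Let $h_n\to h>0$, and let $w_n\to w$ with bounded Lipschitz constants. Then $w_n^\la\to w^\la$ for all $\la>0$. Lemma \ref{lem.stab} and \eqref{eq.dual} give $\limsup_n\tilde I(h_n)w_n\le\tilde I(h)w$ pointwise. Since balls are compact and the functions are equi-Lipschitz, it follows that $\max\{\tilde I(h_n)w_n,\tilde I(h)w\}\to\tilde I(h)w$. By induction, $\limsup_n\tilde I(\pi_n')u\le\tilde I(\pi)u$ whenever the partitions $\pi_n'$ have as many points as $\pi$ and converge to $\pi$. Any sequence of partitions with vanishing mesh eventually refines such a sequence $(\pi_n')$. Hence, $\tilde I(\pi)u$ converges to $S_1(t)u$ as $|\pi|\to0$, pointwise and thus uniformly on balls. The semigroup property follows by concatenating partitions and using Lemma \ref{lem.stab}.

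b) Let $F$ be the asserted limit and $f_\delta:=(I(\delta)u-u)/\delta$. These functions are uniformly bounded for $\delta\le1$. We claim that $f_\delta(y)$ tends to $F$ as $(\delta,y)\to(0,x)$. By \eqref{eq.dual},
\[
f_\delta=\frac{T(\delta)u-u}{\delta}+\inf_{\la>0}G_\delta(\la),\qquad G_\delta(\la):=\phi^*(\la)+\frac{T(\delta)(u^\la-u)}{\delta},
\]
and the first term at $y$ tends to $Bu(x)$. If $\la<\Gamma u(x)$, then $u^\la(x)>u(x)$, so $G_\delta(\la)(y)$ tends to $\infty$. Let $\la>\Gamma u(x)$. Then $|\nabla u|<\la$ near $x$, so $u$ is $\la$-Lipschitz on some ball $\B(x,\varrho)$. For $z\notin\B(x,\varrho)$,
\[
u(z)-u(y)-\la d(y,z)\le-\big(\la-\Gamma u(x)\big)\varrho+(L+\la)d(x,y).
\]
Thus, $u^\la=u$ near $x$, and $G_\delta(\la)(y)$ tends to $\phi^*(\la)+\int(u^\la-u)\,\d\nu_x$.

To exchange limit and infimum, let $\eta>0$. Choose $0=\la_0<\dots<\la_m$ with $\la_m>L$, $\la_i\ne\Gamma u(x)$, and $\phi^*(\la_i)-\phi^*(\la_{i-1})\le\eta$ for $i\ge1$. Since $u^\la$ is nonincreasing in $\la$ and equals $u$ for $\la\ge L$, we have $\inf_\la G_\delta(\la)\ge\min_{i\ge1}G_\delta(\la_i)-\eta$. The claim follows.

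Given $\eta>0$, there are therefore $C,\varrho>0$ such that $|f_\delta-F|\le\eta+C\chi$ for small $\delta$, where $\chi:=\min\{1,d(x,\cdot)/\varrho\}$. Let $h\le1$ and $\delta=h/n$. We apply Lemma \ref{lem.basic} c) to $\pm(I(\delta)u-u)$, sum over $k<n$, and let $n\to\infty$. This gives
\[
\bigg|\frac{(S_1(h)u-u)(x)}{h}-F\bigg|\le\eta+C\sup_{\theta\le h}\big(T(\theta)\chi\big)(x)+\frac{a(e^cL)e^cCh}{\varrho}.
\]
By (A1), the right-hand side tends to $\eta$ as $h\downarrow0$.
\end{proof}

\section{Examples}\label{sec.examples}

Condition (A1) is immediate in all of the following examples.

\subsection{L\'evy and Ornstein--Uhlenbeck processes}
Every Markov process \eqref{eq.additive} with $\|\psi_t\|_\Lip\le e^{ct}$ satisfies (L$_\infty$), as one sees by using the same noise for both starting points. This includes all L\'evy processes in separable Banach spaces, also those without moments. It also includes Ornstein--Uhlenbeck processes whose drift generates a $C_0$-semigroup of norm at most $e^{ct}$, with or without compact resolvent. The rate is $n^{-(1-1/p)}$.

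\subsection{Multiplicative noise}
Let $\d\Xi_t=b(\Xi_t)\,\d t+\sigma(\Xi_t)\,\d W_t$ in $\R^d$ with Lipschitz coefficients, where $\sigma$ is measured in the Frobenius norm. For $r\in[2,\infty)$, apply It\^o's formula to $|\Xi_t^x-\Xi_t^y|^r$. This gives (L$_r$) with
\[
c=\|b\|_\Lip+\tfrac{r-1}2\|\sigma\|_\Lip^2.
\]
The rate is again $n^{-(1-1/p)}$ for every $p\in(1,\infty)$. On smooth functions with compact support,
\[
Au=\langle b,\nabla u\rangle+\tfrac12{\rm tr}\big(\sigma\sigma^T\nabla^2u\big)+\phi^*(|\nabla u|).
\]

\subsection{Cox--Ingersoll--Ross processes}
Consider the same equation on $\R$, with $\|b\|_\Lip\le\ell$ and $|\sigma(x)-\sigma(y)|^2\le\kappa|x-y|$. If $\sigma(0)=0\le b(0)$, it may be restricted to $[0,\infty)$. This covers $\sigma(x)=\sqrt{\kappa x}$ with an affine drift. The equation has unique strong solutions, and $Z_t:=\Xi_t^x-\Xi_t^y\ge0$ for $x\ge y$, cf.\ \cite{YW} and \cite[Section 5.2]{KS}. Hence, $\E Z_h\le e^{\ell h}Z_0$. For $s\in(1,2]$, apply It\^o's formula to $(Z_t+\eta)^s$ and let $\eta\downarrow0$. Since $z^{s-1}\le1+z^s$,
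\[
\E Z_h^s\le Z_0^s+\int_0^h\Big(s\ell\,\E Z_\theta^s+(s-1)\kappa\big(1+\E Z_\theta^s\big)\Big)\,\d\theta.
\]
With $c:=\ell+\kappa$, Gronwall's lemma gives $\E Z_h^s\le e^{csh}(Z_0^s+(s-1)\kappa h)$. Thus, (YW) holds.

\subsection{State-dependent jumps}
Let the process jump at rate one according to a Markov kernel $k$, where $k(x)$ is supported in $\B(x,R)$ and $\Wc_1(k(x),k(y))\le\ell d(x,y)$. Since $k(x)$ may charge $x$, this allows state-dependent intensities. Let two copies jump at the same times, using a measurable selection of $\Wc_1$-optimal couplings \cite[Corollary 5.22]{Vil}. A jump changes their distance from $z$ to $Z\le z+2R$ with $\E Z\le\ell z$. For $s\in(1,2]$, put $\eta:=2^{-1/(s-1)}$, so that $z\le2z^s+\eta$. Then
\[
\E Z^s\le\ell z(z+2R)^{s-1}\le C(z^s+\eta),\qquad C:=\max\{1,\ell(3+4R)\}.
\]
After $n$ jumps, the $s$-th moment of the distance is at most $C^n(z^s+n\eta)$. At time $h$, it is therefore at most $e^{(C-1)h}(z^s+C\eta h)$. Since $\eta\to0$ as $s\downarrow1$, (YW) holds with $c=C-1$.

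\subsection{Brownian motion on manifolds}
Let $X$ be a complete connected Riemannian manifold with ${\rm Ric}\ge-c$. By von Renesse and Sturm \cite{RS}, the heat kernel of the Laplace--Beltrami operator $\Delta$ satisfies (L$_\infty$). The Wasserstein perturbations therefore converge at the rate $n^{-(1-1/p)}$ to a convex semigroup with generator $\Delta u+\phi^*(|\nabla u|)$ on smooth functions with compact support.

\end{document}
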